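\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{definition}{Definition}

\newcommand\pu{\pi_{k-2}}
\newcommand\cp{\mathcal{P}}
\newcommand\cc{\mathcal{C}}
\newcommand\ca{\mathcal{A}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\ee{\mathrm{e}}

\title{The uniform Tur\'an density of cliques of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the uniform Tur\'an problem for the complete $k$-graph on $k+s$ vertices asymptotically in $k$: for every fixed $s\ge1$, its $(k-2)$-uniform Tur\'an density is $1-(1+o(1))\log^{(s)}k/k$, where $\log^{(s)}$ is the $s$-fold iterated logarithm. The value $1/2$, attained by the triangle and the tetrahedron, is exceeded by $K_{k+1}^{(k)}$ for all $k\ge5$. We also show that, for fixed $r\ge 3$, the $k$-graph with $k+1$ vertices and $r$ edges has density $2^{-k+o(k)}$.
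\end{abstract}

\section{Introduction}

The Tur\'an density $\pi(F)$ of a $k$-uniform hypergraph (or $k$-graph) $F$ is the limit, as $n\to\infty$, of the largest edge density of an $F$-free $k$-graph on $n$ vertices. It has not been computed for any complete $k$-graph $K_{k+s}^{(k)}$ with $k\ge3$ and $s\ge1$, and much attention has gone to its behavior for fixed $s$ and growing $k$. De Caen~\cite{Cae83} proved that $1-\pi(K_{k+s}^{(k)})\ge\binom{k+s-1}{s}^{-1}$, and conjectured~\cite{Cae94} that $k(1-\pi(K_{k+1}^{(k)}))$ tends to infinity. Frankl and R\"odl~\cite{FraR85} bounded the latter quantity by $(1+o(1))\log k$. Pikhurko~\cite{Pik25} disproved the conjecture by showing that $1-\pi(K_{k+s}^{(k)})=\Theta(k^{-s})$ for every fixed $s$.

Erd\H{o}s and S\'os~\cite{ErdS82} asked what happens to Tur\'an problems when the host hypergraph has to be dense everywhere. Reiher, R\"odl and Schacht~\cite{ReiRS18b} extended their question to a hierarchy of densities $\pi=\pi_0\ge\pi_1\ge\dots\ge\pi_{k-2}$ and posed the problem of determining them. They singled out $\pu$ as the first case to study, since for cliques each of the others is at least as hard as Tur\'an's problem for $3$-graphs.

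\begin{definition}
A $k$-graph $H$ is \emph{$(d,\varepsilon,k-2)$-dense} if, for every $(k-2)$-graph $G$ on $V(H)$, the family $\mathcal K_k(G)$ of $k$-sets spanning a clique in $G$ contains at least $d|\mathcal K_k(G)|-\varepsilon|V(H)|^k$ edges of $H$. The \emph{$(k-2)$-uniform Tur\'an density} $\pu(F)$ is the supremum of those $d$ for which, for every $\varepsilon>0$, there are arbitrarily large $F$-free $(d,\varepsilon,k-2)$-dense $k$-graphs.
\end{definition}

For $k=2$ this is the Tur\'an density, and for $k=3$ it is the parameter of Erd\H{o}s and S\'os. Glebov, Kr\'al' and Volec~\cite{GleKV16} and Reiher, R\"odl and Schacht~\cite{ReiRS18a} proved that $\pi_1(K_4^{(3)-})=1/4$. Lamaison and Wu~\cite{LamW24} determined $\pi_1$ for stars with at least $48$ leaves, and Lin and Zhou~\cite{LinZ25} lowered this to $9$. Recently Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KieKLLSW26} and Buci\'c~\cite{Buc26} showed that $\pi_1(K_4^{(3)})=1/2$, matching a construction of R\"odl~\cite{Rod86}.

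In higher uniformity, the best general estimates for cliques that we are aware of are
\begin{equation}\label{eq:old}
\frac{s}{s+1}\le\pu\big(K_{k+s}^{(k)}\big)\le1-\frac{1}{\ee(sk+1)},
\end{equation}
together with de Caen's bound, which gives $1-1/k$ for $s=1$. The left side of \eqref{eq:old} is R\"odl's construction. The right side follows from the Lov\'asz local lemma~\cite{ErdL75} and Theorem~\ref{thm:palette} below. These estimates do not decide whether the density tends to $1$ with $k$. They even allow $\pu(K_{k+1}^{(k)})=1/2$ for all $k$, as is the case for $k=2$ and $k=3$.

We find the asymptotics for every fixed $s$, and neither side of \eqref{eq:old} turns out to be of the right order. Logarithms are natural, $\log^{(0)}k=k$, and $\log^{(i+1)}k=\log(\log^{(i)}k)$.

\begin{theorem}\label{thm:main}
For every $s\ge1$ and all sufficiently large $k$,
\[1-\frac{\log^{(s)}k+s+1}{k}\le\pu\big(K_{k+s}^{(k)}\big)\le1-\frac{\log^{(s)}k-7\log^{(s+1)}k}{k}.\]
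Moreover, $\pu(K_{k+1}^{(k)})>1/2$ for all $k\ge5$.
\end{theorem}

In particular, de Caen's conjecture becomes true when $\pi$ is replaced by $\pu$.

Our second result concerns the sparse subgraphs of $K_{k+1}^{(k)}$. Let $F_r^{(k)}$ be the $k$-graph with $k+1$ vertices and $r$ edges. The main theorem of~\cite{ReiRS18b} states that $\pu(F_3^{(k)})=2^{1-k}$. We show that the exponential rate is the same for every fixed $r$, although the order of magnitude changes once $r\ge5$.

\begin{theorem}\label{thm:few}
For every fixed $r\ge3$, as $k\to\infty$,
\[\binom{\lfloor k/2\rfloor}{\lfloor (r-3)/2\rfloor}2^{-k}\le\pu\big(F_r^{(k)}\big)\le2^{-k+o(k)}.\]
\end{theorem}

Both proofs are carried out in the language of palettes. We refer to sets of $k-1$ vertices as \emph{faces}.

\begin{definition}
A \emph{$k$-palette} $\cp=(\cc,\ca)$ consists of a finite set $\cc$ of \emph{colors} and a set $\ca\subseteq\cc^k$ of \emph{admissible tuples}. Its density is $d(\cp)=|\ca|/|\cc|^k$. A $k$-graph $F$ \emph{admits} $\cp$ if there are a linear order on $V(F)$ and a coloring $\varphi:\binom{V(F)}{k-1}\to\cc$ such that, for every edge $e=\{v_1<\dots<v_k\}$, the tuple
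\[X_e=\big(\varphi(e\setminus\{v_1\}),\dots,\varphi(e\setminus\{v_k\})\big)\]
is admissible.
\end{definition}

The following theorem is due to Lamaison~\cite{Lam24} for $k=3$, and to Lin, Sun, Wang and Zhou~\cite{LinSWZ26} in general.

\begin{theorem}[\cite{Lam24,LinSWZ26}]\label{thm:palette}
For $k\ge3$ and every $k$-graph $F$, the density $\pu(F)$ is the supremum of $d(\cp)$ over all $k$-palettes $\cp$ that $F$ does not admit.
\end{theorem}

\paragraph{Idea.} For Theorem~\ref{thm:few} we start from the method of Lamaison and Wu~\cite{LamW24}. Every edge of a star has a private face, whose color can be chosen without regard to the other edges. This allows them to replace a palette by its projections onto few coordinates, which they record in a digraph, and to look for a transitive tournament there. In $F_r^{(k)}$ all but $r-1$ faces of each edge are private, and we prove Theorem~\ref{thm:few} by combining their reduction with an entropy argument.

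A clique has no private faces. For Theorem~\ref{thm:main} we project the palette onto single coordinates, and call a color heavy in a position if placing it there makes a tuple noticeably more likely to be inadmissible. Colors that are not heavy behave almost as if their faces were private. Heavy colors are rare (Lemma~\ref{lem:heavy}), and the weighted digraph recording them splits into $s+1$ levels, with essentially all of its weight going from one level to the next (Claim~\ref{cla:levels}). Each of these $s$ steps costs one exponential, which accounts for the iterated logarithm.

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$ and $\ell_i=\log^{(i)}k$. Asymptotic notation refers to $k\to\infty$ with $s$, $r$ and $\varepsilon$ fixed, and is uniform over all palettes. In constructions we may draw the colors from a non-uniform distribution. Replacing each color by a suitable number of copies then gives palettes whose densities approach the probability that a random tuple is admissible, and no further $k$-graph admits them.

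\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

All vertex orders of a clique are equivalent, so we take $K=K_{k+s}^{(k)}$ on $[k+s]$ with the natural order. By Theorem~\ref{thm:palette}, we only have to decide how dense a palette not admitted by $K$ can be.

We begin with the lower bound. Let $\cc=\{0,1,\dots,s\}$ and
\[\ca=\{(x_1,\dots,x_k): x_1>\min(x_2,\dots,x_k)\}.\]
Suppose that $K$ admits this palette with a coloring $\varphi$, and let $m(e)$ be the least color of a face of the edge $e$. Put $e_0=\{s+1,\dots,s+k\}$. As $X_{e_0}$ is admissible, $m(e_0)\le s-1$. For $i=0,\dots,s-1$, choose a face of $e_i$ of color $m(e_i)$ and add the vertex $s-i$ to it, obtaining an edge $e_{i+1}$. The new vertex comes first in $e_{i+1}$, so the first entry of $X_{e_{i+1}}$ is $m(e_i)$. Hence $m(e_{i+1})<m(e_i)$. This leads to $m(e_s)<0$, which is impossible.

For large $k$, give color $i$ the probability $t_{i+1}-t_i$, where $t_0=0$, $t_{s+1}=1$, and $t_i=\ell_{s+1-i}/(k-1)$ for $i\in[s]$. For $i\in[s]$ we have $(1-t_i)^{k-1}\le1/\ell_{s-i}$ and $t_{i+1}\le\ell_{s-i}/(k-1)$. So a random tuple is inadmissible with probability
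\[\sum_{i=0}^s(t_{i+1}-t_i)(1-t_i)^{k-1}\le\frac{\ell_s+s}{k-1}\le\frac{\ell_s+s+1}{k},\]
as required. If $s=1$ and $k\ge5$, the choice $t_1=1/3$ gives $\pu(K)\ge\frac23-(\frac23)^k\ge\frac{130}{243}>\frac12$.

\medskip

We turn to the upper bound. Let $k$ be large, and set
\[\lambda=\ell_s-7\ell_{s+1},\qquad q=\lambda/k,\]
so that $1/k\le q\le(\log k)/k$. Fix a palette $\cp=(\cc,\ca)$ with $d(\cp)\ge1-q$. We have to show that $K$ admits $\cp$.

We will use the following inequality twice. If $Y\ge0$ is a random variable and $B$ is an event with $\PP(B)\le q$, then
\begin{equation}\label{eq:jensen}
\EE[Y\mathbf 1_B]\le q\big(\log\EE\,\ee^Y+\log k\big).
\end{equation}
Indeed, Jensen's inequality gives $\EE[Y\mid B]\le\log\EE\,\ee^Y+\log(1/\PP(B))$, and the function $y\log(1/y)$ increases on $(0,q]$.

Let $X$ be uniform in $\cc^k$. A color $a$ is \emph{$p$-heavy} if $\PP(X\notin\ca\mid X_p=a)>4q$. Define
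\[w_p=\PP(X\notin\ca\text{ and }X_p\text{ is $p$-heavy}).\]
Clearly $w_p\le q$. Few positions can come close to this bound.

\begin{lemma}\label{lem:heavy}
$\sum_{p=1}^kw_p\le2q\log k$.
\end{lemma}

\begin{proof}
Let $W$ be the sum, and let $Y$ count the positions $p$ for which $X_p$ is $p$-heavy. Position $p$ is counted with probability at most $w_p/(4q)$, independently of the others. Hence $\log\EE\,\ee^Y\le(\ee-1)W/(4q)\le W/(2q)$. By \eqref{eq:jensen}, $W=\EE[Y\mathbf 1_{X\notin\ca}]\le W/2+q\log k$.
\end{proof}

Now let $\varphi$ color the faces of $K$ independently and uniformly at random. For an edge $e$, let $B_e$ be the event $X_e\notin\ca$. Then $\PP(B_e)\le q$, and our goal is to avoid all these events. An \emph{$e$-event} is an event determined by $X_e$.

Two distinct edges share at most one face. If they do share one, we call them \emph{neighbors} and write $f\sim e$. Each face of $e$ lies in $s$ other edges, so $e$ has $sk$ neighbors. For $f\sim e$, let $p$ be the position in $f$ of the vertex of $f\setminus e$, so that $\varphi(e\cap f)$ is the $p$-th entry of $X_f$. Let $H_{f,e}$ be the event that this color is $p$-heavy. We define a weighted digraph $D$ on the edges of $K$ by giving the arc from $f$ to $e$ the weight
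\[w(f,e)=\PP(B_f\cap H_{f,e})=w_p.\]
By the definition of heavy colors,
\begin{equation}\label{eq:light}
\PP\big(B_f\setminus H_{f,e}\mid\varphi(e\cap f)=a\big)\le4q\qquad\text{for every }a\in\cc.
\end{equation}

\paragraph{The case $s\ge2$.} Call a vertex $v\in[k+s]$ \emph{special} if $w_p>q/\sqrt k$ for some position $p$ with $v-s\le p\le v$. By Lemma~\ref{lem:heavy}, there are at most $2(s+1)\sqrt k\log k$ special vertices. The \emph{level} of an edge is the number of special vertices outside it, which lies in $\{0,\dots,s\}$.

\begin{claim}\label{cla:levels}
The in-neighbors $f$ in $D$ of an edge $e$ of level $i$ can be divided into three groups:
\begin{itemize}
\item $O(\sqrt k\log k)$ exceptional edges;
\item at most $ik$ edges of level $i-1$;
\item at most $(s-i)k$ edges of level $i$, each with $w(f,e)\le q/\sqrt k$.
\end{itemize}
\end{claim}

\begin{proof}
Write $f=(e\setminus\{u\})\cup\{v\}$. Put $f$ in the first group if $u$ is special, in the second if only $v$ is special, and in the third if neither is. The counts and the levels are immediate. The position of $v$ in $f$ lies between $v-s$ and $v$, which gives the bound on the weights in the third group.
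\end{proof}

Define an increasing sequence by
\[b_0=1+k^{-1/20},\qquad b_i=b_0\exp(i\lambda b_{i-1})\quad\text{for }i\in[s],\]
and write $b(e)=b_i$ if $e$ has level $i$. We have $b_1=(1+o(1))\ell_{s-1}/\ell_s^7$, so $\lambda b_1=o(\ell_{s-1})$. If $\lambda b_i=o(\ell_{s-i})$ for some $i\in[s-1]$, then $b_{i+1}=\ell_{s-i-1}^{\,o(1)}$, and thus $\lambda b_{i+1}=o(\ell_{s-i-1})$. Since $s\ge2$, induction gives
\[\lambda b_{s-1}=o(\log k)\qquad\text{and}\qquad b_s=k^{o(1)}.\]
The non-exceptional edges in Claim~\ref{cla:levels} have level at most $s-1$. Summing over the three groups, we find for every edge $e$ that
\begin{align}
\sum_{f\sim e}b(f)q&\le s\lambda b_{s-1}+k^{-1/2+o(1)}=o(\log k),\label{eq:load}\\
\sum_{f\sim e}b(f)w(f,e)&\le\log\frac{b(e)}{b_0}+k^{-1/2+o(1)}.\label{eq:degree}
\end{align}

The next lemma follows the inductive scheme of the local lemma~\cite{ErdL75}, in the form that also bounds the probabilities of other events~\cite{HaeSS11}. The difference is that we pay only for the weighted in-degree \eqref{eq:degree}, and handle the remaining dependence by concentration. For a set $S$ of edges, an \emph{$S$-condition} is an event $\bigcap_{f\in S}\overline{E_f}$, where each $E_f\subseteq B_f$ is a possibly empty $f$-event.

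\begin{lemma}\label{lem:local}
Every $S$-condition $G$ has positive probability. Moreover, for every edge $e\notin S$ and every $e$-event $E$,
\[\PP(E\mid G)\le b(e)\PP(E)+k^{-3}.\]
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. Let $G=\bigcap_{f\in S}\overline{E_f}$. For $f\in S$ and any $(S\setminus\{f\})$-condition $G'$, the induction hypothesis gives
\begin{equation}\label{eq:small}
\PP(B_f\mid G')\le b(f)q+k^{-3}\le k^{-0.9}.
\end{equation}
In particular, $\PP(G)>0$.

Fix $e\notin S$, and let $T$ be the set of its neighbors in $S$. For $f\in T$, let $L_f=E_f\setminus H_{f,e}$, which is an $f$-event. Put
\[G_0=\bigcap_{f\in S\setminus T}\overline{E_f},\qquad G_1=G_0\cap\bigcap_{f\in T}\overline{L_f},\]
so that $G\subseteq G_1\subseteq G_0$. Imposing the conditions $\overline{L_f}$ one at a time, we get from \eqref{eq:small} and \eqref{eq:load} that
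\begin{equation}\label{eq:mean}
\PP(G_1\mid G_0)\ge\prod_{f\in T}\big(1-b(f)q-k^{-3}\big)\ge k^{-0.1}.
\end{equation}

Next we pass from $G_1$ to $G$, replacing $\overline{L_f}$ by $\overline{E_f}$ for one $f\in T$ at a time. At the step for $f$, the current conditions on the other edges form an $(S\setminus\{f\})$-condition $G'$. By \eqref{eq:small} and the induction hypothesis, the logarithm of the probability drops in this step by
\[\log\frac{1-\PP(L_f\mid G')}{1-\PP(E_f\mid G')}\le\frac{\PP(E_f\cap H_{f,e}\mid G')}{1-\PP(E_f\mid G')}\le\frac{b(f)w(f,e)+k^{-3}}{1-k^{-0.9}}.\]
Summing over $f\in T$ and using \eqref{eq:degree}, we obtain
\begin{equation}\label{eq:ratio}
\frac{\PP(G_1)}{\PP(G)}\le\frac{b(e)}{b_0}\exp\big(k^{-1/4}\big).
\end{equation}

It remains to show that $G_1$ has almost no effect on $X_e$. For $f\in T$ and $a\in\cc$, let $L_f(a)$ be the event that $L_f$ holds after the face $e\cap f$ is recolored with $a$. This is an $f$-event, of probability at most $4q$ by \eqref{eq:light}. By the induction hypothesis,
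\[\PP(L_f(a)\mid G_0)\le4b_sq+k^{-3}.\]
Neither $G_0$ nor any $L_f(a)$ depends on the faces of $e$. Writing $x_{e\cap f}$ for the entry of $x\in\cc^k$ that corresponds to the face $e\cap f$ of $e$, we therefore have
\[\Phi(x):=\PP(G_1\mid G_0,\,X_e=x)=\PP\Big(\bigcap_{f\in T}\overline{L_f(x_{e\cap f})}\ \Big|\ G_0\Big).\]
Each entry of $x$ occurs in at most $s$ of these events, so changing it changes $\Phi$ by at most $s(4b_sq+k^{-3})\le k^{-0.9}$.

McDiarmid's inequality~\cite{McD89} states that a function of $k$ independent variables, each of which can change it by at most $c$, exceeds its mean by $\tau$ with probability at most $\exp(-2\tau^2/(kc^2))$. Thus
\[\PP\big(\Phi(X_e)>\EE\Phi(X_e)+k^{-0.2}\big)\le\exp(-2k^{0.4}).\]
Since $X_e$ is independent of $G_0$, we have $\EE\Phi(X_e)=\PP(G_1\mid G_0)$, and \eqref{eq:mean} gives
\[\PP(E\mid G_1)=\frac{\EE[\mathbf 1_E\Phi(X_e)]}{\EE\Phi(X_e)}\le(1+k^{-0.1})\PP(E)+k^{0.1}\exp(-2k^{0.4}).\]
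Finally, $\PP(E\mid G)\le\PP(E\mid G_1)\PP(G_1)/\PP(G)$. The lemma now follows from \eqref{eq:ratio}, because $(1+k^{-0.1})\exp(k^{-1/4})\le b_0$ and $b(e)=k^{o(1)}$.
\end{proof}

Applying Lemma~\ref{lem:local} with $S$ the set of all edges and $E_f=B_f$, we conclude that $K$ admits $\cp$.

\paragraph{The case $s=1$.} Now the probability in \eqref{eq:mean} can be as small as $k^{-1+o(1)}$, and McDiarmid's inequality is too weak. We use instead the modified logarithmic Sobolev inequality, followed by the usual argument for self-bounding functions (see~\cite[Chapter 6]{BouLM13}).

\begin{lemma}[{\cite[Theorem 6.6]{BouLM13}}]\label{lem:lsi}
Let $\Phi,\Phi_1,\dots,\Phi_k$ be bounded functions of $k$ independent random variables, where $\Phi_j$ does not depend on the $j$-th variable. Put $g(u)=\ee^u-u-1$. Then for every real $\theta$,
\[\theta\,\EE[\Phi\ee^{\theta\Phi}]-\EE[\ee^{\theta\Phi}]\log\EE[\ee^{\theta\Phi}]\le\sum_{j=1}^k\EE\big[\ee^{\theta\Phi}g(\theta(\Phi_j-\Phi))\big].\]
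\end{lemma}

Let $N$ be the number of edges $e$ for which $B_e$ holds, and let $Z(z)=\EE z^N$.

\begin{claim}\label{cla:ode}
Uniformly for $0<z\le1$, we have $Z'(z)\le(\lambda+2)Z(z)+O\big(\frac{\log^5k}{kz}\big)$.
\end{claim}

\begin{proof}
We have $Z'(z)=\sum_e\EE[\mathbf 1_{B_e}z^{N-1}]$. Fix an edge $e$. All the other $k$ edges are neighbors of $e$, one through each of its faces. For $f\ne e$ put $L_f=B_f\setminus H_{f,e}$, let $M=\sum_{f\ne e}\mathbf 1_{L_f}$, and define
\[\Phi=\frac1k+\EE\big[z^M\mid X_e\big],\qquad\Phi_f=\frac1k+\EE\big[z^{M-\mathbf 1_{L_f}}\mid X_e\big].\]
The face $e\cap f$ lies in no third edge, so $\Phi_f$ does not depend on its color. By \eqref{eq:light},
\[0\le\Phi_f-\Phi=(1-z)\EE\big[\mathbf 1_{L_f}z^{M-1}\mid X_e\big]\le4q.\]
For $y=z^M$ we have $(1-z)Mz^M\le y\log(1/y)\le y\log k+1/k$. Hence $\sum_f(\Phi_f-\Phi)\le\Phi\log k/z$, and
\[\sum_{f\ne e}(\Phi_f-\Phi)^2\le\alpha\Phi,\qquad\text{where }\alpha=\frac{4q\log k}{z}.\]

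Let $\psi(\theta)=\log\EE\,\ee^{\theta\Phi}$ and $\theta_0=1/(2\alpha\log k)$. Since $4q\theta_0\le1$ and $g(u)\le u^2$ on $[0,1]$, Lemma~\ref{lem:lsi} gives $\theta\psi'-\psi\le\alpha\theta^2\psi'$ on $(0,\theta_0]$. In other words, $(\psi/\theta)'\le\alpha\psi'$. As $\psi(\theta)/\theta\to\EE\Phi$ for $\theta\to0$, integration yields $\psi(\theta_0)/\theta_0-\EE\Phi\le\alpha\psi(\theta_0)$, and so
\[\frac{\psi(\theta_0)}{\theta_0}\le\frac{\EE\Phi}{1-\alpha\theta_0}\le\Big(1+\frac1{\log k}\Big)\EE\Phi.\]
On $B_e$ we have $N-1\ge M$. Applying \eqref{eq:jensen} to $Y=\theta_0\Phi$, we get
\[\EE[\mathbf 1_{B_e}z^{N-1}]\le\EE[\mathbf 1_{B_e}\Phi]\le q\Big(1+\frac1{\log k}\Big)\EE\Phi+\frac{8q^2\log^3k}{z}.\]
Furthermore,
\[\EE\Phi\le\frac1k+Z(z)+\PP(M\ne N)\le Z(z)+2q+\sum_{f\ne e}w(f,e).\]
Now sum over the $k+1$ edges $e$. The total weight of $D$ is $(k+1)\sum_pw_p$, which is at most $2(k+1)q\log k$ by Lemma~\ref{lem:heavy}. The claim follows, since $(k+1)q(1+1/\log k)\le\lambda+2$ and $q\le(\log k)/k$.
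\end{proof}

Suppose that $K$ does not admit $\cp$. Then $N\ge1$ always, so $Z(1/k)\le1/k$, while $Z(1)=1$. By Claim~\ref{cla:ode}, the derivative of $\ee^{-(\lambda+2)z}Z(z)$ is at most $O(\log^5k/(kz))$. Integrating from $1/k$ to $1$ gives
\[\frac{\log^7k}{\ee^2k}=\ee^{-(\lambda+2)}\le\frac1k+O\Big(\frac{\log^6k}{k}\Big).\]
This is false for large $k$, and Theorem~\ref{thm:main} is proved.

\section{Proof of Theorem~\ref{thm:few}}

We again use Theorem~\ref{thm:palette}. For $p\in[k+1]$ let $e_p=[k+1]\setminus\{p\}$. Ordering the vertices of $F_r^{(k)}$ amounts to choosing $r$ of these sets as its edges. For $p<p'$, the color of the face $e_p\cap e_{p'}$ is entry $p'-1$ of $X_{e_p}$ and entry $p$ of $X_{e_{p'}}$.

For the lower bound, let $m=\lfloor(r-3)/2\rfloor$ and $\cc=\{0,1\}$. Declare a tuple admissible if it has $0$ in every odd position and in at most $m$ even positions. This palette has density at least $\binom{\lfloor k/2\rfloor}{m}2^{-k}$. Given a coloring, let $P$ be the set of those $p$ for which $X_{e_p}$ is admissible, and take $p<p'$ in $P$ of the same parity. One of $p$ and $p'-1$ is odd, so $e_p\cap e_{p'}$ has color $0$. There are two cases:
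\begin{itemize}
\item If $p$ and $p'$ are even, then $X_{e_{p'}}$ has $0$ in the even position $p$. Taking $p'$ as large as possible shows that $P$ has at most $m+1$ even elements.
\item If $p$ and $p'$ are odd, then $X_{e_p}$ has $0$ in the even position $p'-1$. Taking $p$ as small as possible shows that $P$ has at most $m+1$ odd elements.
\end{itemize}
Hence $|P|\le2m+2<r$, and $F_r^{(k)}$ does not admit the palette.

\medskip

For the upper bound, fix a small $\varepsilon>0$, and let $\cp=(\cc,\ca)$ be a palette with $n$ colors and $\log(1/d(\cp))\le(\log2-2\varepsilon)k$. We show that $F_r^{(k)}$ admits $\cp$ when $k$ is large. Write $\mathrm H$ for Shannon entropy. The first step is the known device of conditioning on a few random coordinates in order to make the others nearly independent~\cite{Mon08,RagT12}.

\begin{claim}\label{cla:pin}
There are a set $J\subseteq[k]$ with $|J|\le\sqrt k$ and a random tuple $Y\in\ca$, with marginals $\nu_1,\dots,\nu_k$, such that:
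\begin{itemize}
\item the numbers $\kappa_p=\log n-\mathrm H(\nu_p)\ge0$ have average at most $\log2-\varepsilon$ over $p\notin J$;
\item all but $o(k^{r-1})$ sets $T\in\binom{[k]}{r-1}$ are \emph{good}, meaning that the law of $Y_T$ is within total variation distance $k^{-1/8}$ of $\prod_{p\in T}\nu_p$.
\end{itemize}
\end{claim}

\begin{proof}
Let $X$ be uniform in $\ca$. Let $a_j$ be the average of $\log n-\mathrm H(X_p\mid X_J)$ over all $j$-sets $J\subseteq[k]$ and all $p\notin J$. Then $0\le a_0\le\dots\le a_{k-1}$, and by the chain rule these numbers add up to $\log(1/d(\cp))$. Thus $a_j\le\log2-2\varepsilon+o(1)$ for all $j\le\sqrt k$, and some $j\le\sqrt k-r$ satisfies $a_{j+r}-a_j=O(k^{-1/2})$.

Choose a random $j$-set $J$, sample a value of $X_J$, and let $Y$ be $X$ conditioned on this value. The average of $\kappa_p$ over $p\notin J$ has expectation $a_j$. By Markov's inequality, the first property holds with probability bounded away from zero.

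Let $\Delta_T=\sum_{p\in T}\mathrm H(Y_p)-\mathrm H(Y_T)$, the relative entropy of $Y_T$ with respect to $\prod_{p\in T}\nu_p$. Its average over the $(r-1)$-sets $T$ disjoint from $J$ has expectation $\sum_{i=0}^{r-2}(a_{j+i}-a_j)=O(k^{-1/2})$. So this average is at most $k^{-1/3}$ with probability $1-o(1)$. Fix an outcome for which both events occur. Then all but $o(k^{r-1})$ sets $T$ avoid $J$ and have $\Delta_T\le k^{-1/4}$. These sets are good by Pinsker's inequality.
\end{proof}

Let $\delta\in(0,1)$ be such that the binary entropy of $\delta/2$ equals $\varepsilon/4$. We define a digraph $D'$ on the indices $p\in\{2,\dots,k\}$ with $p-1,p\notin J$. It has an arc from $p$ to $p'$ whenever $p<p'$ and
\[\sum_{a\in\cc}\min\{\nu_p(a),\nu_{p'-1}(a)\}\ge\delta.\]

\begin{claim}\label{cla:trans}
$D'$ contains a transitive tournament on $\Omega(k)$ vertices.
\end{claim}

\begin{proof}
The digraph has $k-O(\sqrt k)$ vertices, and the sum of $\kappa_{p-1}+\kappa_p$ over them is at most $(2\log2-2\varepsilon)k$. Hence $\Omega(k)$ vertices satisfy $\kappa_{p-1}+\kappa_p\le2\log2-\varepsilon$. Among these there is a set $U$ of size $\Omega(k)$ on which $\kappa_p$ varies by at most $\varepsilon/2$. For $p<p'$ in $U$ we then have $\kappa_p+\kappa_{p'-1}\le2\log2-\varepsilon/2$.

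Toss a fair coin $\xi$, and draw a color $C$ from $\nu_p$ or $\nu_{p'-1}$ according to the result. Since $\mathrm H(C)\le\log n$,
\[\mathrm H(\xi\mid C)=\log2+\mathrm H(C\mid\xi)-\mathrm H(C)\ge\log2-\frac{\kappa_p+\kappa_{p'-1}}{2}\ge\frac\varepsilon4.\]
The best guess for $\xi$ given $C$ is wrong with probability $\frac12\sum_a\min\{\nu_p(a),\nu_{p'-1}(a)\}$. By Fano's inequality this is at least $\delta/2$, so there is an arc from $p$ to $p'$.
\end{proof}

For vertices $p_1<\dots<p_r$ of this tournament, consider the copy of $F_r^{(k)}$ with edges $e_{p_1},\dots,e_{p_r}$. The faces that $e_{p_i}$ shares with the other edges occupy the positions
\[T_i=\{p_1,\dots,p_{i-1},\,p_{i+1}-1,\dots,p_r-1\}.\]
The triple $(i,T_i,p_i)$ determines $p_1,\dots,p_r$. So only $o(k^r)$ of the $\Omega(k^r)$ choices produce a set $T_i$ that is not good, and we may assume that $T_1,\dots,T_r$ are all good.

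For $i<j$, color the face $e_{p_i}\cap e_{p_j}$ at random, with probabilities proportional to $\min\{\nu_{p_i},\nu_{p_j-1}\}$, independently for different pairs. This distribution is pointwise at most $\delta^{-1}\nu_{p_i}$ and at most $\delta^{-1}\nu_{p_j-1}$. Consequently, the joint distribution of the shared faces of $e_{p_i}$ is pointwise at most $\delta^{1-r}\prod_{p\in T_i}\nu_p$. As $T_i$ is good, their colors lie outside the support of $Y_{T_i}$ with probability at most $\delta^{1-r}k^{-1/8}<1/r$.

Hence the shared faces can be colored so that, for each $i$, the partial tuple of $e_{p_i}$ extends to a member of $\ca$. All remaining faces are private, so the $r$ extensions can be made simultaneously. Thus $F_r^{(k)}$ admits $\cp$, which proves Theorem~\ref{thm:few}.

\section{Concluding remarks}

Our results are asymptotic in $k$, and we do not obtain the exact density of any single clique. After Theorem~\ref{thm:main}, the only uniformity in which $\pu(K_{k+1}^{(k)})=1/2$ is undecided is $k=4$. We also do not know whether the lower bound in Theorem~\ref{thm:few} has the right order for $r\ge4$.

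The behavior changes again when $s$ grows with $k$. For $k\ge3$, $s\ge2$ and $a=\min\{s,k-1\}$, we have
\begin{equation}\label{eq:large}
\pu\big(K_{k+s}^{(k)}\big)\ge1-\frac{2\log^2(as)+1}{as}.
\end{equation}
To see this, let $\theta=\min\{1,\log(as)/a\}$. Take $m=\lfloor s/a\rfloor$ marked colors, each of probability $\theta/m$, and one unmarked color. Forbid the tuples in which $x_1=x_2$ is marked, and those in which $x_2,\dots,x_{a+1}$ are all unmarked. They have total probability at most $\theta^2/m+(1-\theta)^a\le(2\log^2(as)+1)/(as)$. Suppose that the clique admits this palette, and let $W$ consist of its last $k-1$ vertices. For each of the $s+1$ vertices $v\notin W$, there is a marked face $(W\setminus\{u\})\cup\{v\}$ with $u$ among the first $a$ vertices of $W$. Since $am\le s$, two vertices $v,v'$ give the same $u$ and the same color. Then the tuple of $(W\setminus\{u\})\cup\{v,v'\}$ is forbidden, a contradiction.

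For $s\ge k$, the bounds \eqref{eq:old} and \eqref{eq:large} determine $1-\pu(K_{k+s}^{(k)})$ up to a factor $O(\log^2s)$. Together with Theorem~\ref{thm:main}, the bound \eqref{eq:large} also shows that, for some absolute $c>0$ and all large $k$, R\"odl's construction is not optimal for any $s\le\ee^{c\sqrt k}$.

\end{document}
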